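# Braid groups of finite projective groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garnier proved Shvartsman's conjecture that the braid group of an irreducible projective reflection group is a complex braid group modulo its centre. We prove this formula for every irreducible finite subgroup of PGL(V), whether or not it is generated by reflections, and give its correct form for reducible groups. We then show that the universal cover of the complement of the mirrors is a classifying space for proper actions of the projective braid group. This determines its finite subgroups and the first nonzero higher homotopy group of the space of free orbits. The underlying fixed-point theorem also proves the Digne–Michel conjecture on centralizers of twisted regular braids, for all reflection cosets. Finally, we answer Garnier's question on the fundamental group of the projective discriminant complement, and compute this group for every irreducible reflection group.

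## 1. Introduction

Let $V$ be a complex vector space of dimension $n\ge2$. Let $L\subset \mathrm{GL}(V)$ be a finite group with image $G\subset\mathrm{PGL}(V)$. We use the following notation.

- $W$ is the subgroup generated by the reflections of $L$.
- $X\subset V$ and $M\subset\mathbb P(V)$ are the complements of the reflecting hyperplanes of $W$.
- $U\subset M$ is the set of points of $\mathbb P(V)$ with trivial stabilizer in $G$.
- $B(L)=\pi_1(V^{\rm free}/L)$, where $V^{\rm free}$ is the set of vectors with trivial stabilizer in $L$. Thus $B=B(W)$ is the usual complex braid group.
- $\beta\in B(L)$ is the class of $t\mapsto e^{2\pi it/k}x$, $0\le t\le1$, where $k=|L\cap\mathbb C^*|$. It is central, and we put $\Gamma=B(L)/\langle\beta\rangle$.

Call $L$ a *full lift* of $G$ if it contains every reflection in $\mathbb C^*L$. Every finite $G$ has a full lift (§3). If $G$ is generated by images of reflections, its maximal reflection lift is full.

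### Previous results

Suppose that $G$ is an irreducible projective reflection group and $W$ is its maximal reflection lift. Then
$$\pi_1(U/G)\cong B/Z(B).$$
Shvartsman [Sh] proved this for real groups and conjectured it in general. Garnier [Ga2] proved the conjecture.

For any irreducible $W$, Garnier also constructed a surjection $B/K\to\pi_1(M/G)$. Here $K$ is generated by the *periodic* elements of $B$, those with a nonzero power in $Z(B)$. The last remark of [Ga2] leaves open whether this map is an isomorphism. It reports partial computations suggesting that $B/K$ is usually cyclic.

Bessis [Be, Theorem 12.4] and Garnier [Ga1] described the periodic elements of $B$ and their centralizers, proving a conjecture of Bessis, Digne and Michel [BDM]. The version for twisted cosets $W\phi$ is Conjecture 2.3 of Digne–Michel [DM], stated there for finite reductive groups. It is formulated for complex reflection cosets in [BMM2]. I know of no earlier proof covering all cosets.

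### New results

**Theorem A.** *Let $G\subset \mathrm{PGL}(V)$ be any finite group and $L$ a full lift. Let $r$ be the number of $L$-orbits on the nontrivial irreducible factors of $W$.*

1. *$\pi_1(U/G)\cong B(L)/\langle\beta\rangle$.*
2. *There is an exact sequence $0\to\mathbb Z^r\to Z(B(L))\to Z(L)\to1$. We have $Z(B(L))=\langle\beta\rangle$ if and only if $r\le1$ and $Z(L)$ consists of scalars.*

*In particular, $\pi_1(U/G)\cong B(L)/Z(B(L))$ for every irreducible finite group $G$.*

Garnier's theorem is the case where $G$ is irreducible and $L=W$. The next theorem goes beyond the fundamental group.

**Theorem B.** *Let $L$ be any finite group with $W\neq1$, and let $Y$ be the universal cover of $M$.*

1. *$\Gamma$ acts properly on $Y$ with quotient $M/G$, and $Y^H$ is nonempty and contractible for every finite $H\subset\Gamma$. That is, $Y$ is a classifying space for proper actions of $\Gamma$.*
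2. *A finite group embeds in $\Gamma$ if and only if it embeds in a stabilizer $G_x$ with $x\in M$.*
3. *Suppose $L$ is full. Then $U/G$ is aspherical if and only if $\Gamma$ is torsion-free. Otherwise let $c\geq 2$ be the complex codimension of $M\setminus U$. Then $\pi_i(U/G)=0$ for $2\le i\le 2c-2$, and*
$$\pi_{2c-1}(U/G)\cong\bigoplus_H\mathbb Z[\Gamma/N_\Gamma(H)]$$
*as $\Gamma$-modules. The sum runs over the conjugacy classes of pointwise stabilizers $H$ of those fixed sets $Y^g$ that have codimension $c$.*

When $L$ is an irreducible reflection group, part 1 is a geometric form of the results of Bessis and Garnier. The general case needs a new argument, which also settles the twisted conjecture.

To state this, let $W$ be any reflection group and $N$ its normalizer in $\mathrm{GL}(V)$. Let $\mathcal N=\mathcal N(W)$ be the group of all lifts of elements of $N$ to the universal cover $\widetilde X$ of $X$. The lifts of elements of $W$ form the normal subgroup $B$. Let $\boldsymbol\pi\in B$ be the full twist. For $\theta\in\mathbb Q$, call $g\in\mathcal N$ *$\theta$-periodic* if $g^d=\boldsymbol\pi^a$ for some integers $a$ and $d>0$ with $a/d=\theta$.

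**Theorem C.** *Let $W$ be any finite complex reflection group.*

1. *Let $\psi\in N$ have finite order and fix $x\in X$. The natural map*
$$B(C_W(\psi))=\pi_1(X^\psi/C_W(\psi),x)\longrightarrow\pi_1(X/W,x)=B$$
*is an isomorphism onto the subgroup fixed by $\psi_*$.*
2. *Let $\phi\in N$ have finite order. The preimage of $W\phi$ in $\mathcal N$ contains a $\theta$-periodic element if and only if some element of $W\phi$ has an $e^{2\pi i\theta}$-eigenvector in $X$. In that case its $\theta$-periodic elements form one $B$-conjugacy class.*

If $w\phi$ has a $\zeta$-eigenvector in $X$, then part 1 for $\psi=\zeta^{-1}w\phi$ is the conjecture of [DM]. The identification of the two formulations is in [DM, §3].

**Theorem D.** *If $W\ne1$, then $\pi_1(M/G)$ is the quotient of $\Gamma$ by the subgroup generated by its torsion elements. If $L=W$ is irreducible, full or not, then Garnier's map $B/K\to\pi_1(M/G)$ is an isomorphism.*

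*In rank $2$ this group is free, of rank one less than the number of orbits of reflecting hyperplanes. In rank $n\ge3$ it is given by the following table.*

| $W$ | $\pi_1(M/G)$ |
|---|---|
| $G(m,e,n)$, $e<m$, $n$ divides $e$ | the Artin group of type $\widetilde A_{n-1}$ |
| $G(m,e,4)$, $e<m$, $e\equiv2 \pmod 4$ | the braid group on three strands |
| all other $G(m,e,n)$ with $e<m$; $G_{26}$, $G_{28}$ | $\mathbb Z$ |
| $G(m,m,3)$, $3$ divides $m$ | $\mathrm{SL}_2(\mathbb F_3)$ |
| all other $G(m,m,n)$, $m\ge 2$ | $\mathbb Z/\gcd(m,n)$ |
| $G_{30}$, $G_{37}$ | $\mathbb Z/2$ |
| $G_{27}$, $G_{29}$, $G_{34}$ | $\mathbb Z/3$, $\mathbb Z/4$, $\mathbb Z/6$ respectively |
| $\mathfrak S_{n+1}$, $G_{23}$, $G_{24}$, $G_{25}$, $G_{31}$, $G_{32}$, $G_{33}$, $G_{35}$, $G_{36}$ | trivial |

## 2. Results used

We use the Shephard–Todd classification [LT] and the following facts. Further facts about presentations are recalled in §6.

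**(F1)** The space $X$ is aspherical [Be], and $W$ acts freely on it. Hence $\widetilde X$ is contractible and $B$ is torsion-free.

**(F2)** Let $\psi\in N$ have finite order, with $X^\psi\ne\emptyset$. Then $C_W(\psi)$ acts faithfully on $V^\psi$ as a reflection group. Its degrees are among those of $W$, and its hyperplane complement is $X^\psi$. See [Sp, Theorem 6.4], [DL], [LS], and the summary in [DM, §3].

**(F3)** Let $W$ be irreducible, and let $w\in W$ have a $\zeta$-eigenspace $E$ that meets $X$. Then the natural map $B(C_W(w))\to B$ is injective, and hence so is $\pi_1(X\cap E)\to\pi_1(X)$. See [Be, Theorem 12.4] and [Ga1, Theorem 1.2 and §2.2]. These sources take $\zeta=e^{2\pi i/d}$. The general case follows on replacing $w$ by another generator of $\langle w\rangle$.

**(F4)** Let $W$ be irreducible. Then $N/\mathbb C^*W$ is a finite solvable group. If $n\ge4$, at least one of the following holds:

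- $N=\mathbb C^*W$;
- $W=G(m,e,n)$ and $N=\mathbb C^*G(m,1,n)$;
- $W$ has type $D_4$ or $F_4$.

This is part of the classification of reflection cosets [BMM1, §3]. The quotient $N/\mathbb C^*W$ is cyclic, except that it is $\mathfrak S_3$ for $G(4,2,2)$ and $D_4$, and $\mathfrak A_4$ for $G(3,3,3)$.

**(F5)** If $W$ is irreducible, the centre of $P=\pi_1(X)$ is the infinite cyclic group $\langle\boldsymbol\pi\rangle$ [DMM].

**(F6)** (Smith.) If a group of prime order $p$ acts smoothly on a contractible manifold, its fixed set has the $\mathbb F_p$-homology of a point [Br, Chapter III].

**(F7)** (Armstrong [Ar].) Let a discrete group $\Gamma$ act properly on a simply connected manifold $Y$. The natural map $\Gamma\to\pi_1(Y/\Gamma)$ is onto, and its kernel is generated by the elements that have a fixed point.

We also use that removing a closed analytic subset of complex codimension at least $2$ from a connected complex manifold does not change its fundamental group.

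## 3. Lifts, and the proof of Theorem A

Let $q:\widetilde X\to X$ be the covering map. Multiplication by $e^{2\pi it}$, $t\in\mathbb C$, lifts to a flow $z_t$ on $\widetilde X$, with $z_1=\boldsymbol\pi$. For $g\in\mathcal N$, the flow $gz_tg^{-1}$ lifts the same flow on $X$. Hence $z_t$ is central in $\mathcal N$.

The set $X\setminus V^{\rm free}$ has codimension at least $2$. So $q^{-1}(V^{\rm free})$ is simply connected, and $B(L)$ is the preimage of $L$ in $\mathcal N$. Under this identification $\beta=z_{1/k}$.

### Product decomposition

Write $V=V_0\oplus V_1\oplus\dots\oplus V_s$ and $W=W_1\times\dots\times W_s$, where $V_0=V^W$ and $W_i\neq 1$ is irreducible on $V_i$. Then
$$\widetilde X=V_0\times\widetilde X_1\times\dots\times\widetilde X_s,\qquad P=P_1\times\dots\times P_s .$$

An element of $N$ preserves $V_0$ and permutes the pairs $(V_i,W_i)$. It therefore has a lift that is a product of maps between the factors. All other lifts differ from this one by elements of $P$, so they have the same form.

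Consequently, for a finite subgroup $H\subset\mathcal N$,
$$\widetilde X^H\cong V_0^H\times\prod_{i\in I}\widetilde X_i^{H_i}. \tag{1}$$
Here $I$ represents the $H$-orbits on $\{1,\dots,s\}$, and $H_i\subset\mathcal N(W_i)$ is the image of the stabilizer of $i$.

### Projectivization

**Lemma 1.** *Suppose $W\ne1$, and let $Y$ be the universal cover of $M$. Then $\Gamma$ is the group of all lifts of elements of $G$ to $Y$. There are an embedding $\Gamma\subset\mathcal N$ and a $\Gamma$-equivariant homeomorphism $\widetilde X\cong Y\times\mathbb C$, where $\Gamma$ acts trivially on $\mathbb C$.*

*Proof.* Let $D$ be a product of linear forms, one for each reflecting hyperplane, and let $a=\deg D\geq 1$. Choose a holomorphic function $\lambda:\widetilde X\to\mathbb C$ with $e^{2\pi ia\lambda}=D\circ q$.

Each element of $N$ multiplies $D$ by a constant. Hence $\lambda\circ g=\lambda+\chi(g)$ for a homomorphism $\chi:\mathcal N\to\mathbb C$, and $\chi(z_t)=t$. Put $Y=\lambda^{-1}(0)$. Then $(y,t)\mapsto z_ty$ identifies $Y\times\mathbb C$ with $\widetilde X$, so $Y$ is contractible.

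The set $Y$ is a component of $q^{-1}(\{D=1\})$, and $\{D=1\}\to M$ is a finite covering. So $Y$ is the universal cover of $M$.

The homomorphism $g\mapsto g^0=gz_{-\chi(g)}$ has kernel $\{z_t\}$, which meets $B(L)$ in $\langle\beta\rangle$. It therefore embeds $\Gamma$ in $\mathcal N$. Each $g^0$ preserves $Y$, commutes with the flow, and lifts the projective transformation defined by $g$. In particular $\Gamma$ acts faithfully on $Y$.

It remains to see that $\Gamma$ contains all deck transformations of $Y\to M$. If $y,y'\in Y$ have the same image in $M$, then $y'=z_tgy$ for some $g\in P$ and $t\in\mathbb C$. Applying $\lambda$ gives $t=-\chi(g)$, so $y'=g^0y$. ∎

### Proof of Theorem A

Let $\widetilde G$ be the preimage of $G$ in $\mathrm{GL}(V)$. If $g\in\widetilde G$ fixes a hyperplane pointwise, then $g^{|G|}$ is a scalar with eigenvalue $1$, so $g^{|G|}=1$. It follows that $\{g\in\widetilde G:\det(g)^{|G|}=1\}$ is a full lift. Thus full lifts exist.

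*Part 1.* We use the codimension argument of [Ga2]. The set $M\setminus U$ is the trace on $M$ of finitely many projectivized eigenspaces of nonscalar elements of $L$. If such an eigenspace is a hyperplane, it is the mirror of a reflection in $\mathbb C^*L$. That reflection lies in $W$ by fullness, so the hyperplane misses $M$. Thus $M\setminus U$ has codimension at least $2$.

If $W\ne1$, the preimage $\widetilde U$ of $U$ in $Y$ is simply connected. By Lemma 1, $\Gamma$ acts freely and properly on it, with quotient $U/G$.

If $W=1$, then $U$ is simply connected and $B(L)=L$. Both sides of the formula equal $G$.

*Part 2.* For $\mathbf t\in\mathbb C^s$, let $z(\mathbf t)$ act by $z_{t_i}$ on $\widetilde X_i$ and trivially on $V_0$. Conjugation by $B(L)$ permutes the coordinates of $\mathbf t$ as $L$ permutes the $V_i$.

Let $\phi\in Z(L)$. It commutes with $W$, so by Schur's lemma it acts on each $V_i$, $i\geq1$, by a scalar $e^{2\pi it_i}$. Since $\phi$ commutes with $L$, we may choose $\mathbf t$ constant on $L$-orbits. The product of $z(\mathbf t)$ with the map $\phi|_{V_0}$ on the factor $V_0$ is then a lift of $\phi$ that is central in $B(L)$. So $Z(B(L))\to Z(L)$ is onto.

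Its kernel is the subgroup of $Z(P)$ fixed by $B(L)$. By (F5), $Z(P)=\{z(\mathbf t):\mathbf t\in\mathbb Z^s\}$, so the kernel is $\mathbb Z^r$.

The subgroup $\langle\beta\rangle$ maps onto the scalars of $L$. It meets $\mathbb Z^r$ in the subgroup generated by $(1,\dots,1)$. This gives the criterion.

If $G$ is irreducible, then $Z(L)$ is scalar by Schur's lemma. Also $r\le1$, because the sum of an orbit of the $V_i$ is $L$-stable. ∎

## 4. The fixed-point theorem

In this section $W$ is any reflection group, in any dimension.

**Theorem 2.** *For every finite subgroup $H\subset\mathcal N$, the set $\widetilde X^H$ is nonempty and contractible.*

Smith theory on the universal cover, a standard tool for actions on aspherical manifolds, gives only mod $p$ acyclicity. To get contractibility we show that the relevant fundamental groups are poly-free in every case not covered by (F3).

A group $\Pi$ is *poly-free* if it has a series $1=\Pi_0\lhd\dots\lhd\Pi_l=\Pi$ with free quotients. We need one observation:

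$(\ast)$ *Every nontrivial subgroup $R$ of a poly-free group maps onto $\mathbb Z$.*

Indeed, take the least $j$ with $R\subset\Pi_j$. The image of $R$ in $\Pi_j/\Pi_{j-1}$ is a nontrivial free group.

**Lemma 3.** *Let $W$ be irreducible, and let $\psi\in N\setminus\mathbb C^*W$ have finite order, with $X^\psi\neq\emptyset$. Then $\pi_1(X^\psi)$ is poly-free.*

*Proof.* We use two families of spaces with poly-free fundamental group.

The first consists of the complements of nonempty central arrangements in dimension at most $2$. Such a complement is $\mathbb C^*$, or the product of $\mathbb C^*$ and a punctured sphere.

The second consists of the spaces
$$X(d,l)=\{y\in(\mathbb C^*)^l: y_i^d\ne y_j^d\text{ for }i\ne j\}.$$
Forgetting the last coordinate is a fibre bundle whose fibre is a punctured plane. By induction on $l$, the space $X(d,l)$ is aspherical and its fundamental group is poly-free.

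Put $E=V^\psi$, a proper subspace of $V$. We may assume $\dim E\ge3$, so $n\ge4$. By (F4) there are two cases.

*Case 1: $W=G(m,e,n)$ and $\psi=\zeta^{-1}w$ with $w\in G(m,1,n)$.* The space $E$ has a basis $v_1,\dots,v_l$ whose supports are distinct cycles of the permutation underlying $w$. Scale each $v_j$ so that one of its coordinates is $1$.

Along such a cycle, the $m$-th powers of consecutive coordinates of $v_j$ differ by the factor $\zeta^m$. So the length of the cycle is a multiple of the order $f$ of $\zeta^m$. These $m$-th powers are pairwise distinct because $E$ meets $X$. Hence the length equals $f$.

The $m$-th powers of the coordinates of $\sum y_jv_j$ are therefore the numbers $\eta y_j^m$ with $\eta^f=1$, together with $n-lf$ zeros. Since $l<n$, either $f>1$ or such a zero occurs. In both cases, distinctness of the $m$-th powers forces all $y_j\ne0$. As $X^\psi$ is nonempty, we obtain $X^\psi\cong X(mf,l)$.

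*Case 2: $W$ has type $D_4$ or $F_4$, and $\dim E=3$.* By (F2), $X^\psi$ is the hyperplane complement of a reflection group $C$ on $E$ whose degrees lie in $\{2,4,6,8,12\}$.

If $C$ is reducible, then $X^\psi$ is a product of complements of dimension at most $2$.

Suppose $C$ is irreducible. The groups $G_{23},G_{24},G_{25},G_{26},G_{27}$ have the degrees $10,14,9,18,30$ respectively. The groups $G(m,m,3)$, which include $\mathfrak S_4$, have the degree $3$. So $C=G(m,e,3)$ with $e<m$, and $X^\psi\cong X(m,3)$. ∎

### Proof of Theorem 2

We let subgroups of $\mathcal N$ act on $V$ and $W$ through their images in $N$. By uniqueness of path lifting, $\widetilde X^H$ is a union of components of $q^{-1}(X^H)$. If $X^H$ is nonempty, it is connected, being a hyperplane complement in $V^H$. So whenever $\widetilde X^H$ is contractible, it is the universal cover of $X^H$.

*Step 1: $H$ has prime order $p$.* By (1), we may assume that $W$ is irreducible and nontrivial. Let $\psi\in N$ be the image of a generator of $H$, and put $F=\widetilde X^H$.

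By (F1) and (F6), $F$ is nonempty and connected, and $H_1(F;\mathbb F_p)=0$. Thus $F$ is the covering of $X^\psi$ with fundamental group
$$R=\ker\big(\pi_1(X^\psi)\to\pi_1(X)\big).$$
By (F1) and (F2), $X^\psi$ is aspherical. So it suffices to prove $R=1$.

If $\psi\in\mathbb C^*W$, this is (F3). Otherwise $R$ lies in a poly-free group by Lemma 3. If $R$ were nontrivial, it would map onto $\mathbb Z$ by $(\ast)$. This contradicts $H_1(F;\mathbb F_p)=0$.

*Step 2: $H$ is solvable.* We prove the following by induction on $|H|$: the set $\widetilde X^H$ is contractible, and $C_W(H)$ acts faithfully on $V^H$ as a reflection group with hyperplane complement $X^H$. The case $H=1$ is (F1).

Let $H'\lhd H$ have prime index, and put $V'=V^{H'}$ and $W'=C_W(H')$. By induction, $\widetilde X^{H'}$ is the universal cover of the hyperplane complement of $W'$.

The group $H$ preserves $V'$ and normalizes $W'$. It therefore acts on $\widetilde X^{H'}$ through a subgroup of $\mathcal N(W')$ that is trivial or of prime order. Step 1, applied to $W'$, shows that $\widetilde X^H$ is contractible.

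Since $W'$ is faithful on $V'$, the centralizer of $H|_{V'}$ in $W'$ is $C_W(H)$. So (F2), applied to $W'$, completes the induction.

*Step 3: $H$ is arbitrary.* By (1), we may again assume that $W$ is irreducible. Since $B$ is torsion-free, $H$ embeds in $\mathcal N/B=N/W$. This group is a central extension of $N/\mathbb C^*W$, so it is solvable by (F4). Step 2 applies. ∎

## 5. Proofs of Theorems B and C

### Proof of Theorem B

*Parts 1 and 2.* By Lemma 1, $\Gamma$ acts properly on $Y$ with quotient $M/G$. The same lemma gives $Y^H\times\mathbb C\cong\widetilde X^H$ for finite $H\subset\Gamma$. So Theorem 2 gives part 1.

If $y\in Y$ lies over $x\in M$, then $\Gamma_y\to G_x$ is an isomorphism. Every finite subgroup of $\Gamma$ lies in some $\Gamma_y$ by part 1. This gives part 2.

*Part 3.* By part 2, $\Gamma$ is torsion-free exactly when $U=M$. In that case $U/G=Y/\Gamma$ is aspherical.

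Otherwise put $S=Y\setminus\widetilde U=\bigcup_{g\ne1}Y^g$. This is a locally finite union of closed complex submanifolds, and each of them is connected by part 1. So the irreducible components of $S$ of top dimension are the sets $Y^g$ of codimension $c$. Let $\mathcal F$ be the set of these components.

Since $Y$ is contractible, duality gives
$$\widetilde H_{j-1}(\widetilde U)\cong H_j(Y,Y\setminus S)\cong H_{\rm cpt}^{\,2(n-1)-j}(S).$$
The analytic space $S$ has complex dimension $n-1-c$. Hence the last group vanishes for $j<2c$, and it is free abelian on $\mathcal F$ for $j=2c$. The group $\Gamma$ preserves complex orientations, so it acts by permuting this basis.

The space $\widetilde U$ is simply connected. The Hurewicz theorem gives the stated vanishing and $\pi_{2c-1}(U/G)\cong\mathbb Z[\mathcal F]\neq0$.

Finally, if $H$ is the pointwise stabilizer of $F\in\mathcal F$, then $F=Y^H$. So the setwise stabilizer of $F$ is $N_\Gamma(H)$. ∎

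### Proof of Theorem C

*Part 1.* Let $h$ be the lift of $\psi$ fixing a chosen point above $x$. It has finite order, and $\psi_*$ is conjugation by $h$ on $B$. Put $C=C_W(\psi)$ and $F=\widetilde X^h$. By Theorem 2, $F\to X^\psi/C$ is a universal covering. The centralizer $C_B(h)$ acts freely on $F$ by deck transformations.

We check that it is transitive on fibres. Let $y,y'\in F$ lie in one fibre, and choose $b\in B$ with $by=y'$. Then $b^{-1}hbh^{-1}$ lies in $B$ and fixes $y$. Since $B$ acts freely, $b\in C_B(h)$.

So $C_B(h)$ is the whole deck group. The inclusion $F\subset\widetilde X$ identifies the natural map with the inclusion $C_B(h)\subset B$.

*Part 2.* An element $g$ is $\theta$-periodic exactly when $h=gz_{-\theta}$ has finite order. In that case $h$ has a fixed point by Theorem 2. The image of this point in $X$ is an $e^{2\pi i\theta}$-eigenvector for the image of $g$.

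Conversely, suppose $w\phi$ has such an eigenvector in $X$. Lift $e^{-2\pi i\theta}w\phi$ to an element $h$ with a fixed point. Then $h$ has finite order, and $hz_\theta$ is a $\theta$-periodic lift of $w\phi$.

Now let $g=hz_\theta$ and $g'=h'z_\theta$ be $\theta$-periodic elements above $W\phi$. Then $h$ and $h'$ lie in one coset of $B$, so they induce the same finite-order automorphism $\sigma$ of $X/W$.

Choose basic invariants of $W$ that are eigenvectors of $\sigma$. In these coordinates $(X/W)^\sigma$ is Zariski open in a linear subspace, so it is connected. By path lifting, the nonempty sets $\widetilde X^h$ and $\widetilde X^{h'}$ both map onto it.

Hence $bhb^{-1}$ and $h'$ have a common fixed point for some $b\in B$. They differ by an element of $B$, so they are equal. Thus $bgb^{-1}=g'$. ∎

**Example.** Let $L=W$ have type $E_8$, which is full. The largest proper eigenspaces meeting $X$ have dimension $4$. They form two classes, with centralizers $G_{31}$ and $G_{32}$. So $\pi_i(U/G)=0$ for $2\le i\le6$, and
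$$\pi_7(U/G)\cong\mathbb Z[B/B(G_{31})]\oplus\mathbb Z[B/B(G_{32})].$$

## 6. Proof of Theorem D

By Theorem B, an element of $\Gamma$ has a fixed point in $Y$ exactly when it has finite order. The first assertion follows from (F7).

From now on $L=W$ is irreducible. The proof of Theorem A(2) did not use fullness, so $Z(B)=\langle\beta\rangle$. The torsion elements of $\Gamma$ are therefore the images of the periodic elements of $B$. Hence the natural map $B\to\pi_1(M/G)$ is onto with kernel $K$. This answers Garnier's question.

It remains to compute $Q=B/K$. In rank $2$, the space $M/G$ is the sphere $\mathbb P^1/G$ with one puncture for each orbit of hyperplanes. So assume $n\ge3$.

### 6.1. Three tools

Recall that $d$ is a *regular number* if some element of $W$ has an $e^{2\pi i/d}$-eigenvector in $X$. Equivalently, $d$ divides as many degrees as codegrees [LT, Theorem 11.28].

Every periodic element of $B$ is $\theta$-periodic for some $\theta$. By Theorem C(2) with $\phi=1$, a case already known from [Be] and [Ga1], the values that occur are the rationals with regular denominator. Each value gives one conjugacy class. This proves the first tool.

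**(a)** *If $\delta\in B$ is $1/h$-periodic and every regular number divides $h$, then $K$ is the normal closure of $\delta$.*

Next, $B^{\rm ab}$ is free abelian on the orbits $\mathcal C$ of reflecting hyperplanes, and braid reflections map to the basis vectors [BMR, §2]. The full twist maps to $v=(e_{\mathcal C}|\mathcal C|)_{\mathcal C}$, where $e_{\mathcal C}$ is the order of the pointwise stabilizer of a hyperplane in $\mathcal C$. So a $\theta$-periodic element maps to $\theta v$. This proves the second tool.

**(b)** *$Q^{\rm ab}=B^{\rm ab}/\mathbb Z\,(v/\ell)$, where $\ell$ is the least common multiple of the regular numbers.*

Finally, suppose that a group has generators whose product, in some order and with each used once, equals $1$. Then any one generator can be omitted. Hence:

**(c)** *In such a group, a generator that commutes with all but at most one of the others is central.*

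### 6.2. The groups $G(m,e,n)$ with $e<m$

The map $x\mapsto\{x_1^m,\dots,x_n^m\}$ identifies $X/G(m,1,n)$ with the space of $n$-element subsets of $\mathbb C^*$. By [KP], its fundamental group is $A\rtimes\langle\tau\rangle$. Here $A$, the kernel of the total winding number, is the Artin group of type $\widetilde A_{n-1}$ on generators $\sigma_i$, $i\in\mathbb Z/n$. The braid $\tau$ rotates a regular $n$-gon by $2\pi/n$, and $\tau\sigma_i\tau^{-1}=\sigma_{i+1}$.

The covering $X/W$ is obtained by extracting an $e$-th root of the product of the $n$ points. So $B=A\rtimes\langle\tau^e\rangle$, and $\boldsymbol\pi=\tau^{mn}$.

The invariant $(x_1\cdots x_n)^{m/e}$ does not vanish on $X$, so every regular number divides $mn/e$. Applying (a) to $\tau^e$ gives
$$Q=A/(\sigma_i=\sigma_{i+f}\text{ for all }i),\qquad f=\gcd(e,n).$$

- If $f=n$, then $Q=A$.
- If $f=1$, then $Q=\mathbb Z$.
- If $(n,f)=(4,2)$, then $Q=\langle\sigma_0,\sigma_1\mid\sigma_0\sigma_1\sigma_0=\sigma_1\sigma_0\sigma_1\rangle$.
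- In all other cases $2\le f\le n-3$. Then $\sigma_i$ commutes with $\sigma_{i+f+1}=\sigma_{i+1}$. The braid relation forces $\sigma_i=\sigma_{i+1}$, so $Q=\mathbb Z$.

### 6.3. The groups $G(m,m,n)$

The regular numbers are the divisors of $n$ and of $m(n-1)$. Indeed, at a point of $X$ at most one coordinate vanishes. So either the invariant $x_1\cdots x_n$ or the $(n-1)$-th elementary symmetric function of the $x_i^m$ is nonzero there. Conversely, $X$ contains points at which either one of these is the only nonzero basic invariant.

Here $v=mn(n-1)$. So (b) gives $Q^{\rm ab}=\mathbb Z/\gcd(m,n)$.

By [CP], $B$ is generated by braid reflections $t_i$ ($i\in\mathbb Z/m$) and $s_3,\dots,s_n$. The defining relations are the type $A$ braid relations among the $s_j$, together with
$$t_{i+1}t_i=t_1t_0,\qquad s_3t_is_3=t_is_3t_i,\qquad s_jt_i=t_is_j\quad(j\ge4).$$
The elements $t_0,t_1,s_3,\dots,s_n$ generate $B$ and are all conjugate. Their product $\delta=t_1t_0s_3\cdots s_n$ is periodic [BMR, tables].

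If $n\ge4$, then $s_n$ is central in $Q$ by (c). So $Q$ is cyclic and equals $Q^{\rm ab}$.

Now let $n=3$, and write $s=s_3$ and $u=t_1t_0$, so that $\delta=us$. The order of the factors matters here, so we check periodicity directly. The relations give
$$ut_i=t_{i+2}u,\qquad (sus)t_i=t_{i+1}(sus).$$
Hence $sus$ commutes with $u$. It follows that $\delta^2$ commutes with $s$ and conjugates $t_i$ to $t_{i+3}$. Thus $\delta^{2m}$ is central. Comparing images in $B^{\rm ab}$ shows that $\delta$ is $1/(2m)$-periodic.

Impose $\delta=1$, that is, $s=u^{-1}$. The relation $st_is=t_ist_i$ becomes
$$t_{i+1}=t_it_{i+1}^2t_i .$$
Conjugation by $u$ shifts indices by $2$, so only $i=0,1$ are needed. Put $a=t_0$ and $b=t_1$, so that $t_2=bab^{-1}$. The two relations read
$$b=ab^2a,\qquad a=ba^2b. \tag{2}$$
Thus $B/\langle\!\langle\delta\rangle\!\rangle$ is presented by (2) and the relations $t_{i+m}=t_i$, where the $t_i$ are defined recursively by $t_{i+1}t_i=ba$.

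The relations (2) imply
$$aba=ab(ba^2b)=(ab^2a)ab=bab,$$
and this gives $t_{i+3}=t_i$ for all $i$.

If $3\nmid m$, all the $t_i$ coincide. So $Q$ is cyclic and equals $Q^{\rm ab}$.

If $3\mid m$, the relations $t_{i+m}=t_i$ are redundant. Every regular number divides $2m$, so by (a) the group $Q$ is presented by (2).

Given $aba=bab$, the two relations in (2) are conjugate under $aba$. The first is equivalent to $b^3=(ab^2)^2$, and $(ab^2)^2=(ab)^3$. With $y=ab$, the braid relation itself is equivalent to $y^3=(by)^2$. Therefore
$$Q=\langle b,y\mid b^3=y^3=(by)^2\rangle .$$
This is the standard presentation of the binary tetrahedral group $\mathrm{SL}_2(\mathbb F_3)$.

### 6.4. The remaining groups

We first show that $Q$ is abelian.

*Real groups.* The product of the Artin generators is periodic, and the Coxeter diagram is a tree. Suppose some generators are not central in $Q$. One of them then has at most one noncentral neighbour, which contradicts (c).

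*The groups $G_{24},G_{27},G_{29},G_{31},G_{33},G_{34}$.* We use the presentations of [BM, §2], in the notation of the arXiv version. Those stated there as conjectures are confirmed in [Be]. In each case there is one orbit of hyperplanes, so all generators are conjugate. In particular, $Q$ is cyclic as soon as one generator is central. We quote only the relations we need.

- **$G_{24}$.** The generators are $s,t,u$, the product $stu$ is periodic, and $stustus=tustust=ustustu$. In $Q$ this gives $s=t=u$.
- **$G_{27}$.** The generators are $s,t,u$, the product $stu$ is periodic, $stst=tsts$, and $(stu)^3sts=t(stu)^3st$. In $Q$ we get $sts=tst$. With $stst=tsts$ this gives $s=t$, and then $u=s^{-2}$.
- **$G_{29},G_{33},G_{34}$.** The products $stuv$, $stuvw$, $stuvwx$ of the respective generators are periodic. The generator $s$ commutes with every generator except $t$, so it is central in $Q$ by (c).
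- **$G_{31}$.** The product $stuwv$ of the five generators is periodic. We have $sts=tst$, $sv=vs$, $tv=vt$, $tw=wt$ and $suw=uws$. In $Q$, the element $s$ commutes with $t=s^{-1}v^{-1}(uw)^{-1}$, so $s=t$. Then $s$ commutes with $t$, $v$ and $w$, and is central by (c).

So $Q=Q^{\rm ab}$ in all these cases, and (b) computes it. The data below come from the tables of degrees and codegrees in [LT].

| $W$ | $v$ | maximal regular numbers | $v/\ell$ |
|---|---|---|---|
| $\mathfrak S_{n+1}$ | $n(n+1)$ | $n,\ n+1$ | 1 |
| $G_{23}$ | 30 | 6, 10 | 1 |
| $G_{24}$ | 42 | 6, 14 | 1 |
| $G_{27}$ | 90 | 30 | 3 |
| $G_{28}$ | (24, 24) | 8, 12 | (1, 1) |
| $G_{29}$ | 80 | 20 | 4 |
| $G_{30}$ | 120 | 12, 20, 30 | 2 |
| $G_{31}$ | 120 | 20, 24 | 1 |
| $G_{33}$ | 90 | 10, 18 | 1 |
| $G_{34}$ | 252 | 42 | 6 |
| $G_{35}$ | 72 | 8, 9, 12 | 1 |
| $G_{36}$ | 126 | 14, 18 | 1 |
| $G_{37}$ | 240 | 20, 24, 30 | 2 |

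Finally, the braid groups of $G_{25},G_{26},G_{32}$ are the Artin groups of types $A_3,B_3,A_4$ [BMR]. The quotient $B/K$ depends only on the abstract group $B$. So $Q$ is trivial, $\mathbb Z$ and trivial respectively. This completes the proof of Theorem D. ∎

## References

[Ar] M. A. Armstrong, *The fundamental group of the orbit space of a discontinuous group*, Proc. Cambridge Philos. Soc. 64 (1968).

[Be] D. Bessis, *Finite complex reflection arrangements are $K(\pi,1)$*, Ann. of Math. 181 (2015), 809–904.

[BDM] D. Bessis, F. Digne, J. Michel, *Springer theory in braid groups and the Birman–Ko–Lee monoid*, Pacific J. Math. 205 (2002), 287–309.

[BM] D. Bessis, J. Michel, *Explicit presentations for exceptional braid groups*, Experiment. Math. 13 (2004); arXiv:math/0312191.

[Br] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[BMM1] M. Broué, G. Malle, J. Michel, *Towards spetses I*, Transform. Groups 4 (1999).

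[BMM2] M. Broué, G. Malle, J. Michel, *Split spetses for primitive reflection groups*, Astérisque 359 (2014); arXiv:1204.5846.

[BMR] M. Broué, G. Malle, R. Rouquier, *Complex reflection groups, braid groups, Hecke algebras*, J. Reine Angew. Math. 500 (1998), 127–190.

[CP] R. Corran, M. Picantin, *A new Garside structure for the braid groups of type $(e,e,r)$*, J. London Math. Soc. 84 (2011).

[DL] J. Denef, F. Loeser, *Regular elements and monodromy of discriminants of finite reflection groups*, Indag. Math. 6 (1995).

[DM] F. Digne, J. Michel, *Endomorphisms of Deligne–Lusztig varieties*, Nagoya Math. J. 183 (2006); arXiv:math/0509011.

[DMM] F. Digne, I. Marin, J. Michel, *The center of pure complex braid groups*, J. Algebra 347 (2011); arXiv:1103.2898.

[Ga1] O. Garnier, *Regular theory in complex braid groups*, J. Algebra 620 (2023); arXiv:2205.06383.

[Ga2] O. Garnier, *Proof of Shvartsman's conjecture on braid groups of projective complex reflection groups*, arXiv preprint, July 2025.

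[KP] R. P. Kent IV, D. Peifer, *A geometric and algebraic description of annular braid groups*, Internat. J. Algebra Comput. 12 (2002).

[LS] G. I. Lehrer, T. A. Springer, *Reflection subquotients of unitary reflection groups*, Canad. J. Math. 51 (1999).

[LT] G. I. Lehrer, D. E. Taylor, *Unitary Reflection Groups*, Cambridge University Press, 2009.

[Sh] O. V. Shvartsman, *Torsion in the quotient group of the Artin–Brieskorn braid group and regular Springer numbers*, Funct. Anal. Appl. 30 (1996).

[Sp] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).
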